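# A short proof of global semiclassical regularity for the Hartree–Fock equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Lafleche and Saffirio proved that the Hartree–Fock equation with interaction $\pm|x|^{-a}$, $0<a<1/2$, propagates weighted semiclassical Sobolev norms for all times, uniformly in $\hbar$. Their proof rests on the propagation of high velocity moments. We give a short proof in which no moment beyond the kinetic energy is propagated. One elementary commutator estimate yields a linear Grönwall inequality for weighted Hilbert–Schmidt norms. The same estimate bounds the propagator and handles the weights in the differentiated equation. The proof needs weaker hypotheses and covers all Schatten exponents $1\le q\le\infty$.

## 1. Introduction

### Setting

Let $0<\hbar<1$, $h=2\pi\hbar$, and $K(x)=\pm|x|^{-a}$ on $\mathbb R^3$, with $0<a<1/2$. Put
$$p=-i\hbar\nabla,\qquad \Lambda=(1+|p|^2)^{1/2},\qquad m_n=1+|p|^n .$$
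We write $\|\psi\|$ for the norm of $L^2(\mathbb R^3)$. The semiclassical Schatten norms are $\|A\|_{\mathcal L^r}=(h^3\operatorname{Tr}|A|^r)^{1/r}$, and $\|A\|_{\mathcal L^\infty}$ is the operator norm. For an operator with kernel $A(x,y)$, define
$$\rho_A(x)=h^3A(x,x),\qquad V_A=K*\rho_A,\qquad X_A(x,y)=h^3K(x-y)A(x,y),\qquad W_A=V_A-X_A .$$
The Hartree–Fock equation is
$$i\hbar\,\partial_t\gamma=[H,\gamma],\qquad H=\tfrac12|p|^2+W_\gamma,\qquad \gamma(0)=\gamma_0\ge0,\qquad h^3\operatorname{Tr}\gamma_0=1. \tag{1}$$
The moments are $M_s(\gamma)=h^3\operatorname{Tr}(|p|^s\gamma)$.

The letter $D$ always denotes one of the six quantum derivatives
$$D_{x_l}A=[\partial_l,A],\qquad D_{\xi_l}A=\Big[\frac{x_l}{i\hbar},A\Big],\qquad l=1,2,3 .$$
They obey the Leibniz rule and preserve self-adjointness. The weighted norms of [1] are
$$\|A\|_{\mathcal L^r(m_n)}=\|Am_n\|_{\mathcal L^r},\qquad \|A\|_{\mathcal W^{1,r}(m_n)}=\|Am_n\|_{\mathcal L^r}+\sum_D\|D(Am_n)\|_{\mathcal L^r}.$$

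### Known results

For regular interactions, Benedikter, Porta and Schlein [5] propagated trace-norm bounds on $D\gamma$ for all times. For singular interactions, Lafleche [3] propagated moments and weighted Schatten norms for the Hartree equation. Chong, Lafleche and Saffirio propagated Sobolev norms for (1) locally in time, up to the Coulomb case [2]. They then proved the following global result.

**Theorem A** ([1, Theorem 1.1]). *Let $0<a<1/2$, $n\in\{2,4,6,\dots\}$ and $2\le q<\infty$. Suppose that, uniformly in $\hbar$, the datum $\gamma_0$ is bounded in*
$$\mathcal W^{1,2}(m_n)\cap\mathcal W^{1,q}(m_n)\cap\mathcal L^\infty(m_n)$$
*and has a bounded moment of some order $s>\frac{3}{1-a}(n+a+1)$. Then $\gamma(t)$ is bounded in the same space, uniformly in $\hbar$ and locally uniformly in $t\ge0$.*

In [1] the condition on $n$ is written $n\in2\mathbb N$. We take $n$ positive, as the proof there requires: its last step controls $\rho_\gamma$ in $H^1$ by the $\mathcal W^{1,2}(m_n)$ norm, which needs $n>3/2$. We make no claim about $n=0$.

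I know of no other proof of Theorem A. The recent global estimates in [6, 7] concern the Hartree equation with small data or near homogeneous equilibria.

### The result

For self-adjoint $A$, set
$$Y_k(A)=\|\Lambda^kA\|_{\mathcal L^2},\qquad N_r(A)=\|\Lambda^nA\|_{\mathcal L^r}+\sum_D\|\Lambda^nDA\|_{\mathcal L^r}.$$
We also use the notation $Y_k(A)$ for general $A$. Note that
$$D_{x_l}g(p)=0,\qquad D_{\xi_l}g(p)=(\partial_lg)(p),$$
and that the symbol of $m_n$ satisfies $|\nabla m_n|\le n\,m_n$. By the Leibniz rule and by taking adjoints, $N_r(A)$ is therefore equivalent to $\|A\|_{\mathcal W^{1,r}(m_n)}$. Likewise $\|\Lambda^nA\|_{\mathcal L^\infty}$ is equivalent to $\|A\|_{\mathcal L^\infty(m_n)}$. The constants depend only on $n$.

**Theorem 1.** *Let $0<a<1/2$, let $n\ge2$ be an integer, and let $1\le q\le\infty$. Let $\gamma$ solve (1), with*
$$M_2(\gamma_0)+Y_4(\gamma_0)+\|\Lambda^n\gamma_0\|_{\mathcal L^\infty}+N_2(\gamma_0)+N_q(\gamma_0)\le E .$$
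*Then for every $T>0$ there is a constant $C=C(a,n,E,T)$, independent of $\hbar$, such that*
$$\|\Lambda^n\gamma(t)\|_{\mathcal L^\infty}+N_2(\gamma(t))+N_q(\gamma(t))\le C\qquad(0\le t\le T).$$

**Theorem 1 implies Theorem A.** In Theorem A we have $s>9$, so $M_2$ and $M_8$ are at most $1+M_s$. Since $\gamma_0^2\le\|\gamma_0\|_{\mathcal L^\infty}\gamma_0$, we also have
$$Y_4(\gamma_0)^2\le C\|\gamma_0\|_{\mathcal L^\infty}\big(1+M_8(\gamma_0)\big).$$

Thus $M_8$ can replace the moment of order $s$. For $n\ge4$ the kinetic energy $M_2$ suffices, because $Y_4\le N_2$. Odd $n$ and the exponents $q\in[1,2)\cup\{\infty\}$ are also included. The proof applies to the Hartree equation as well, on deleting $X$ throughout.

### What is simpler

The proof in [1] first propagates high moments. This uses an eigenfunction expansion of the exchange term, a quadrilinear Hardy–Littlewood–Sobolev estimate, and the Hartree moment estimate and higher-order Lieb–Thirring inequalities of [3]. The moments are converted into weighted Schatten norms by the Araki–Lieb–Thirring inequality. The argument also imports eight lemmas and propositions from [2, Section 6].

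None of this is used here. The new point is Lemma 3 below, which gives, in integrated form,
$$\frac{d}{dt}Y_k\lesssim Y_k+\sum_{j=1}^kY_jY_{k+1-j}\lesssim(1+Y_1)\,Y_k .$$
The energy bounds $Y_1$, so this inequality is linear. The same lemma then bounds the propagator on the semiclassical space $H^n$, which propagates all weighted Schatten norms at once.

Several other ingredients come from earlier work; we reprove what we need.

- The coordinate weights $p_l^k$ and the treatment of $q=2$ before other exponents are as in [1–3].
- Hardy's inequality is used for the exchange term in [2, 4].
- The Fourier expansion of commutators is as in [5].
- Weighted bounds on the propagator are used for small data in [6].
- The momentum splitting in Step 3 is a standard kinetic device, used for operators by Rumin [11].

### Background facts

Besides textbook analysis, we use two classical facts.

**(F1) Well-posedness at fixed $\hbar$** ([8]; see also [9, Section 5]). Let $K$ be real and even with $K^2\le C(1-\Delta)$, which holds here by Hardy's inequality. If $M_2(\gamma_0)<\infty$, then (1) has a unique global mild solution with $\Lambda\gamma\Lambda\in C(\mathbb R_+;\mathcal L^1)$. It conserves the energy
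$$\mathcal E=\tfrac12M_2(\gamma)+\tfrac12\iint K(x-y)\big(\rho_\gamma(x)\rho_\gamma(y)-h^6|\gamma(x,y)|^2\big)\,dx\,dy .$$
This is the solution meant above.

**(F2) The Lieb–Thirring inequality** [10]. For $\gamma\ge0$,
$$\int\rho_\gamma^{5/3}\le C\|\gamma\|_{\mathcal L^\infty}^{2/3}M_2(\gamma),$$
where $C$ is an absolute constant.

## 2. The commutator estimate

In this section, implicit constants depend only on $a$ and on the integer $k\ge2$. The letter $P$ denotes one of $p_1,p_2,p_3$.

### Elementary facts

Computing the kernel and using Plancherel's theorem gives
$$\|f(x)g(p)\|_{\mathcal L^2}=\|f\|_{L^2}\|g\|_{L^2}. \tag{2}$$

Let $\mathcal Q_k=\{1,p_1^k,p_2^k,p_3^k\}$. We can write $\Lambda^k=\sum_{Q\in\mathcal Q_k}g_Q(p)Q$ with bounded functions $g_Q$. Hence
$$\|\Lambda^kB\|_{\mathcal L^r}\lesssim\sum_{Q\in\mathcal Q_k}\|QB\|_{\mathcal L^r}, \tag{3}$$
and the same holds for vectors.

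Suppose $A^*=\pm A$. In momentum variables the kernel of $A$ has symmetric modulus, so Hölder's inequality gives $\|\Lambda^jA\Lambda\|_{\mathcal L^2}\le Y_{j+1}(A)$. Hölder's inequality also shows that $j\mapsto Y_j(A)$ is log-convex. Therefore
$$Y_j([P,A])\le2Y_{j+1}(A)\qquad(j\ge0), \tag{4}$$
$$Y_j(A)\,Y_{k+1-j}(A)\le Y_1(A)\,Y_k(A)\qquad(1\le j\le k). \tag{5}$$

On kernels, $D_{x_l}$ acts as $\partial_{x_l}+\partial_{y_l}$, and $D_{\xi_l}$ acts as multiplication by $(x_l-y_l)/(i\hbar)$. Thus
$$\rho_{D_{x_l}A}=\partial_l\rho_A,\qquad \rho_{D_{\xi_l}A}=0,\qquad DX_A=X_{DA},\qquad DW_A=W_{DA}. \tag{6}$$

Write $\hat f(\zeta)=\int e^{-i\zeta\cdot x}f(x)\,dx$. We measure the low frequencies of the density by
$$\ell(A)=\sup_{|\zeta|\le1}|\hat\rho_A(\zeta)| .$$
By (6),
$$\ell(DA)\le\ell(A)\le\|A\|_{\mathcal L^1}. \tag{7}$$

**Lemma 2.** *Whenever the right-hand sides are finite,*

(a) $\ \|\rho_A\|_{L^2}\lesssim Y_2(A)$;

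(b) $\ \int(1+|\zeta|)\,|\hat V_A(\zeta)|\,d\zeta\lesssim\ell(A)+Y_2(A)$;

(c) $\ \|X_A\psi\|\lesssim\hbar\,Y_0(A)\|\Lambda\psi\|$ *and* $\|X_A\|_{\mathcal L^\infty}\lesssim\hbar\,Y_1(A)$.

*Proof.* (a) By Cauchy–Schwarz and (2),
$$\Big|\int w\rho_A\Big|=h^3\big|\operatorname{Tr}(w\Lambda^{-2}\,\Lambda^2A)\big|\lesssim\|w\|_{L^2}Y_2(A).$$
This duality also defines $\rho_A$ when $A$ is not trace class.

(b) We have $\hat V_A=\pm c_a|\zeta|^{a-3}\hat\rho_A$, which also defines $V_A$ when $\rho_A\notin L^1$. Since $a>0$, the function $|\zeta|^{a-3}$ is integrable on $\{|\zeta|\le1\}$. Since $a<1/2$, the function $|\zeta|^{a-2}$ is square integrable on $\{|\zeta|>1\}$. Use the definition of $\ell(A)$ on the first region, and Cauchy–Schwarz and (a) on the second.

(c) We have $K(z)^2\le\hbar^{-2a}(1+\hbar^2|z|^{-2})$. Hardy's inequality gives
$$\sup_x\|K(x-\cdot)\psi\|\le2\hbar^{-a}\|\Lambda\psi\|. \tag{8}$$
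By Cauchy–Schwarz in $y$,
$$|X_A\psi(x)|\le2h^3\hbar^{-a}\|A(x,\cdot)\|\,\|\Lambda\psi\| ,$$
so $\|X_A\psi\|\le2h^{3/2}\hbar^{-a}Y_0(A)\|\Lambda\psi\|$. Next apply (8) to $\psi=A(\cdot,y)$ for each $y$. This bounds the $L^2(\mathbb R^6)$ norm of the kernel of $X_A$, and hence its operator norm, by $2h^{3/2}\hbar^{-a}Y_1(A)$. Finally, $\hbar^{3/2-a}\le\hbar$. ∎

**Lemma 3.** *Let $k\ge2$, and let $A$ be self-adjoint with $\ell(A)+Y_k(A)<\infty$. For $\psi\in H^k$,*
$$\frac1\hbar\big\|[P^k,W_A]\psi\big\|\lesssim\ell(A)\|\Lambda^k\psi\|+\sum_{j=1}^kY_j(A)\,\|\Lambda^{k+1-j}\psi\|. \tag{9}$$
*In particular,*
$$\frac1\hbar\big\|[P^k,W_A]\Lambda^{-k}\big\|_{\mathcal L^\infty}\lesssim\ell(A)+Y_k(A). \tag{10}$$

*Proof.* By density we may take $\psi\in C_c^\infty$. Let $P=p_l$, $A_0=A$ and $A_{j+1}=[P,A_j]$. Then $A_j^*=(-1)^jA_j$, so (4) gives $Y_i(A_j)\le2^jY_{i+j}(A)$. By the Leibniz rule and (6),
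$$[P^k,W_A]\psi=\sum_{j=1}^k\binom kj\big((P^jV_A)-X_{A_j}\big)P^{k-j}\psi ,$$
where $(P^jV_A)$ is the function $(-i\hbar\partial_l)^jV_A$. There are three kinds of terms.

*Exchange terms.* By Lemma 2(c),
$$\|X_{A_j}P^{k-j}\psi\|\lesssim\hbar\,Y_j(A)\|\Lambda^{k+1-j}\psi\| .$$

*The direct term with $j=1$.* By Lemma 2(b),
$$\|(PV_A)P^{k-1}\psi\|\le\hbar\|\nabla V_A\|_{L^\infty}\|\Lambda^{k-1}\psi\|\lesssim\hbar\big(\ell(A)+Y_2(A)\big)\|\Lambda^{k-1}\psi\| .$$
The product $Y_2(A)\|\Lambda^{k-1}\psi\|$ is the term $j=2$ on the right of (9).

*Direct terms with $j\ge2$.* Put two derivatives on $K$ and the others on the density:
$$(P^jV_A)=-\hbar^2(\partial_l^2K)*\sigma,\qquad \sigma=\rho_{A_{j-2}} .$$
Lemma 2(a) gives $\|\sigma\|_{L^2}\lesssim Y_j(A)$. Since $a<1/2$, we have $|\partial_l^2K|\lesssim|x|^{-2-a}\in L^{6/5}+L^2$. Young's inequality then gives
$$\|(\partial_l^2K)*\sigma\|_{L^3+L^\infty}\lesssim Y_j(A).$$
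By Hölder's inequality and the embedding $H^1\subset L^6\cap L^2$,
$$\|(P^jV_A)P^{k-j}\psi\|\lesssim\hbar^2Y_j(A)\|P^{k-j}\psi\|_{H^1}\le\hbar\,Y_j(A)\|\Lambda^{k+1-j}\psi\| .$$
Adding these bounds proves (9). ∎

## 3. Proof of Theorem 1

We abbreviate $Y_j(\gamma(t))$, $N_r(\gamma(t))$, $M_2(\gamma(t))$ and $\rho_{\gamma(t)}$ to $Y_j$, $N_r$, $M_2$ and $\rho$.

### Step 0. Reduction to a priori estimates

This routine step justifies the later computations. Its constants may depend on $\hbar$.

Let $\mathcal B$ be the real Banach space of self-adjoint operators with norm
$$\|A\|_{\mathcal B}=\|\Lambda A\Lambda\|_{\mathcal L^1}+Y_4(A)+N_2(A)+N_q(A).$$
The free evolution $\Gamma_tA=e^{-it|p|^2/2\hbar}Ae^{it|p|^2/2\hbar}$ commutes with $D_{x_l}$ and with multiplication by $\Lambda$. It also satisfies $D_{\xi_l}\Gamma_t=\Gamma_t(D_{\xi_l}-tD_{x_l})$. It is therefore a strongly continuous group on $\mathcal B$.

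By Lemmas 2 and 3 and by (7), $W_A$ is bounded on $L^2$, $H^4$ and $H^n$, hence also on $H^1$. Similarly, $W_{DA}$ is bounded on $L^2$ and $H^n$. All these operator norms are $O(\|A\|_{\mathcal B})$. Since
$$D[W_A,B]=[W_{DA},B]+[W_A,DB],$$
the bilinear map $(A,B)\mapsto i[W_A,B]$ is bounded on $\mathcal B$.

Picard iteration and the uniqueness in (F1) now show that $\gamma\in C([0,T^*);\mathcal B)$, where $T^*$ is finite only if $\|\gamma(t)\|_{\mathcal B}$ blows up. On this interval $W_\gamma$ is a continuous family of bounded operators on $L^2$, $H^4$ and $H^n$. The Dyson series gives a unitary propagator $U(t,s)$ for $H$ that preserves these spaces, and
$$\gamma(t)=U(t,0)\gamma_0U(t,0)^* .$$
In particular $\gamma\ge0$, $\|\gamma\|_{\mathcal L^1}=1$ and $\|\gamma\|_{\mathcal L^\infty}\le E$. By (7), $\ell(\gamma)\le1$ and $\ell(D\gamma)\le1$. The differentiated equations below hold in the mild sense, as one sees by applying $P^k$ or $D$ to the integral equations.

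From now on $0\le s\le t<\min(T,T^*)$, and implicit constants depend only on $a,n,E,T$. We shall bound every term of $\|\gamma(t)\|_{\mathcal B}$, which also proves that $T^*=\infty$.

### Step 1. The energy bounds $Y_1$

Positivity of $\gamma$ gives $h^6|\gamma(x,y)|^2\le\rho(x)\rho(y)$. We also have $K\in L^{5/2}+L^\infty$ and $\int\rho=1$. Hence, by (F2),
$$|2\mathcal E-M_2|\le\big\||K|*\rho\big\|_{L^\infty}\lesssim1+\|\rho\|_{L^{5/3}}\lesssim1+M_2^{3/5}.$$
At time zero this gives $|\mathcal E|\lesssim1$. Conservation of energy then gives $M_2\lesssim1$ at all times. Therefore
$$Y_1^2=h^3\operatorname{Tr}(\Lambda\gamma^2\Lambda)\le\|\gamma\|_{\mathcal L^\infty}(1+M_2)\lesssim1. \tag{11}$$

### Step 2. Propagation of weights

Let $k\in\{4,n\}$, $\psi\in H^k$ and $\psi(t)=U(t,s)\psi$. Then
$$i\hbar\,\partial_tP^k\psi(t)=HP^k\psi(t)+[P^k,W_\gamma]\psi(t).$$
Duhamel's formula, the unitarity of $U$, (3) and (9) give
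$$\|\Lambda^k\psi(t)\|\lesssim\|\Lambda^k\psi\|+\int_s^t\Big(\|\Lambda^k\psi(\tau)\|+\sum_{j=1}^kY_j(\tau)\|\Lambda^{k+1-j}\psi(\tau)\|\Big)d\tau. \tag{12}$$
We use this inequality twice.

First take $s=0$ and $\psi=\psi_i:=h^{3/2}\gamma_0e_i$, where $(e_i)$ is an orthonormal basis. For $0\le j\le k$,
$$\sum_i\|\Lambda^j\psi_i(t)\|^2=\|\Lambda^jU(t,0)\gamma_0\|_{\mathcal L^2}^2=Y_j(t)^2 .$$
Take the $\ell^2$ norm in $i$ of (12). Minkowski's inequality and (5) yield
$$Y_k(t)\lesssim Y_k(0)+\int_0^t\Big(Y_k+\sum_{j=1}^kY_jY_{k+1-j}\Big)d\tau\lesssim1+\int_0^t(1+Y_1)\,Y_k\,d\tau .$$
By (11) and Grönwall's lemma,
$$Y_4+Y_n\lesssim1. \tag{13}$$

Now return to (12) with $k=n$ and arbitrary $s$ and $\psi$. Its coefficients are bounded by (13), so Grönwall's lemma gives $\|\Lambda^nU(t,s)\Lambda^{-n}\|_{\mathcal L^\infty}\lesssim1$. Hence, for every operator $B$ and every $1\le r\le\infty$,
$$\|\Lambda^nU(t,s)BU(t,s)^*\|_{\mathcal L^r}\lesssim\|\Lambda^nB\|_{\mathcal L^r}. \tag{14}$$
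In particular,
$$\|\Lambda^n\gamma(t)\|_{\mathcal L^r}\lesssim1\qquad\text{for }r\in\{2,q,\infty\}. \tag{15}$$

### Step 3. The force is Lipschitz

Since $n\ge2$, (15) gives $\|\gamma\Lambda^2\|_{\mathcal L^\infty}\lesssim1$, that is, $\gamma^2\lesssim\Lambda^{-4}$. The square root is operator monotone, so $\gamma\lesssim\Lambda^{-2}$.

Let $\chi$ be the indicator function of a ball of radius $\delta\le1$. Put $R=\delta^{-1/2}$, $\Pi=\mathbf 1_{\{|p|\le R\}}$ and $\Pi'=1-\Pi$. Since $(\Pi-\Pi')\gamma(\Pi-\Pi')\ge0$, we have
$$\gamma\le2\Pi\gamma\Pi+2\Pi'\gamma\Pi' .$$
Use $\gamma\lesssim\Lambda^{-2}$ in the first term and Cauchy–Schwarz in the second. With (2) and (13), this gives
$$\begin{aligned}
\int\chi\rho=h^3\operatorname{Tr}(\chi\gamma\chi)
&\lesssim\|\chi\Pi\Lambda^{-1}\|_{\mathcal L^2}^2+\|\chi\Pi'\Lambda^{-4}\|_{\mathcal L^2}\,Y_4\\
&\lesssim\delta^3R+\delta^{3/2}R^{-5/2}\lesssim\delta^{5/2}.
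\end{aligned}$$
We now sum over dyadic shells around any point $x$, using $\int\rho=1$ outside the unit ball. Since $2+a<5/2$,
$$|\nabla^2V_\gamma(x)|\lesssim\int\frac{\rho(y)\,dy}{|x-y|^{2+a}}\lesssim1+\sum_{j\ge0}2^{j(2+a)}2^{-5j/2}\lesssim1. \tag{16}$$

### Step 4. Propagation of derivatives

Let $r\in\{2,q\}$. Put $L_2=1$, and $L_r=1+N_2$ if $r\ne2$. We claim that, for any bounded operator $B$,
$$\frac1\hbar\|[V_{D\gamma},B]\|_{\mathcal L^r}\lesssim L_r\sum_{j=1}^3\|D_{\xi_j}B\|_{\mathcal L^r}. \tag{17}$$
By (6), the function $F=V_{D\gamma}$ is either $0$ or $\partial_lV_\gamma$. The kernel of $[F,B]$ is $(F(x)-F(y))B(x,y)$, and $|F(x)-F(y)|\lesssim|x-y|$ by (16). This proves (17) for $r=2$.

For other $r$, the identity
$$[e^{i\zeta\cdot x},B]=\int_0^1e^{i\theta\zeta\cdot x}\,[i\zeta\cdot x,B]\,e^{i(1-\theta)\zeta\cdot x}\,d\theta$$
shows that $\|[e^{i\zeta\cdot x},B]\|_{\mathcal L^r}\le\hbar|\zeta|\sum_j\|D_{\xi_j}B\|_{\mathcal L^r}$. By Lemma 2(b),
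$$\int(1+|\zeta|)|\hat F(\zeta)|\,d\zeta\lesssim1+Y_2(D\gamma)\le1+N_2 .$$
Fourier inversion now gives (17).

Apply $D$ to (1). By (6),
$$\partial_tD\gamma=\frac1{i\hbar}[H,D\gamma]+S_D,\qquad
S_D=\frac1{i\hbar}[W_{D\gamma},\gamma]-\begin{cases}0,&D=D_{x_l},\\ D_{x_l}\gamma,&D=D_{\xi_l}.\end{cases} \tag{18}$$
To estimate $\Lambda^nS_D$, let $Q\in\mathcal Q_n$ and write
$$Q[W_{D\gamma},\gamma]=[Q,W_{D\gamma}]\gamma-[X_{D\gamma},Q\gamma]+[V_{D\gamma},Q\gamma].$$
We bound the three terms by (10), Lemma 2(c) and (17), respectively:
$$\begin{aligned}
\hbar^{-1}\|[Q,W_{D\gamma}]\gamma\|_{\mathcal L^r}&\lesssim\big(1+Y_n(D\gamma)\big)\|\Lambda^n\gamma\|_{\mathcal L^r}\lesssim1+N_2,\\
\hbar^{-1}\|[X_{D\gamma},Q\gamma]\|_{\mathcal L^r}&\lesssim Y_1(D\gamma)\,\|\Lambda^n\gamma\|_{\mathcal L^r}\lesssim N_2,\\
\hbar^{-1}\|[V_{D\gamma},Q\gamma]\|_{\mathcal L^r}&\lesssim L_r\sum_j\|D_{\xi_j}(Q\gamma)\|_{\mathcal L^r}\lesssim L_rN_r .
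\end{aligned}$$
The first two lines use (15). The third uses $D_{\xi_j}(Q\gamma)=QD_{\xi_j}\gamma+(D_{\xi_j}Q)\gamma$, where $D_{\xi_j}Q$ is $0$ or $np_j^{n-1}$. By (3), and since $L_r\ge1$,
$$\|\Lambda^nS_D\|_{\mathcal L^r}\lesssim1+N_2+L_rN_r .$$

Duhamel's formula for (18) reads
$$D\gamma(t)=U(t,0)\,D\gamma_0\,U(t,0)^*+\int_0^tU(t,s)S_D(s)U(t,s)^*\,ds .$$
Apply (14), sum over $D$, and add (15). We obtain
$$N_r(t)\lesssim1+\int_0^t\big(1+N_2+L_rN_r\big)\,ds. \tag{19}$$

For $r=2$ we have $L_2=1$, so Grönwall's lemma gives $N_2\lesssim1$. Then $L_q\lesssim1$, and (19) with $r=q$ gives $N_q\lesssim1$.

Together with Step 1 and (13), these bounds control $\|\gamma(t)\|_{\mathcal B}$ on $[0,\min(T,T^*))$ for every $T$. Hence $T^*=\infty$. The bounds on $N_2$ and $N_q$, and (15) with $r=\infty$, prove Theorem 1, and with it Theorem A. ∎
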